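\documentclass[12pt]{article}

\usepackage{amscd}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}

\title{Bundles on non-proper schemes:\\ the exact range of representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix a proper morphism of schemes $f: X\to S$, of finite presentation, and an
integer $e\geq 0$. For an $S$-scheme $T$ put $X_T=X\times_S T$. If $x\in X_T$
lies over $t\in T$, let $\delta(x)$ be the dimension of the closure of $x$ in
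the fiber $X_t$. We call an open subset of $X_T$ \textit{large} if it contains
all points with $\delta(x)>e$, i.e.\ if its complement has fibers of dimension
$\leq e$.

\bigskip
\noindent
\textbf{Definition.} For an algebraic stack $Y$ over $X$ consider the groupoid
$$
F_Y(T)=\varinjlim_{U\subset X_T\ \mathrm{large}} \Hom_X(U,Y).
$$
Its objects are sections of $Y$ over large open subsets, and its morphisms are
isomorphisms defined on smaller large open subsets. When $Y=BG$ for a group
scheme $G$ the objects are principal $G$-bundles, and we write $F_G$.

\bigskip
\noindent
Suppose that $S$ is the spectrum of a field, that $X$ is irreducible of
dimension $d$ and satisfies Serre's condition $S_2$, and that $G$ is reductive.
Baranovsky proved in \cite{B2} that for $e=d-3$ the groupoid $F_G$ is an
algebraic stack, locally of finite type. The last remark of \cite{B2} records a
conjecture of Drinfeld: for $e=d-2$ the stack $F_G$ should be an inductive limit
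of such algebraic stacks. We extend the theorem to an arbitrary base and to all
targets with affine diagonal, find the exact condition on $X$ under which it
holds, and disprove the conjecture.

\bigskip
\noindent
\textbf{Definition.} Let $X^{[c]}$ be the set of points $x\in X$ at which $f$ is
flat and
$$
\depth \cO_{X_{f(x)},x}+\delta(x)\geq e+c .
$$
We say that \textit{condition $(D_c)$} holds if $X^{[c]}$ contains all points
with $\delta(x)>e$.

\bigskip
\noindent
For example, $(D_3)$ holds if $f$ is flat and its fibers are $S_2$ with all
components of dimension $\geq e+3$. This includes the setting of \cite{B2}.

\begin{theorem}\label{main}
Assume $(D_3)$. Let $Y$ be an algebraic stack, locally of finite presentation
and with affine diagonal over $X$. Then $F_Y$ is an algebraic stack, locally of
finite presentation and with affine diagonal over $S$.
\end{theorem}
In particular $F_G$ is algebraic for every flat affine group scheme $G$ of
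finite presentation over $X$. We do not ask that $G$ be reductive, smooth,
constant or embeddable in $GL(r)$, nor that $Y$ be a quotient stack. The theorem
is false for quasi-affine diagonal, even when $Y$ is a scheme (see Section 6).

Our second result is a converse. We say that a groupoid $F$ over a field $k$ is
an \textit{inductive limit of algebraic stacks} if there is a filtered system of
algebraic stacks $F_\alpha$ such that $F(A)\simeq\varinjlim F_\alpha(A)$,
naturally in the $k$-algebra $A$. The transition morphisms are arbitrary. Since
$F_G$ commutes with filtered limits of algebras, for $F=F_G$ and $F_\alpha$
locally of finite type it makes no difference whether one allows all $A$ or, as
in \cite{B2}, only noetherian ones.

\begin{theorem}\label{converse}
Let $X$ be any proper scheme over a field $k$, and let $G$ be an affine group
scheme of finite type over $k$ which is not \'etale. The following are
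equivalent:

(a) condition $(D_3)$ holds;

(b) $F_G$ is an algebraic stack, locally of finite type over $k$;

(c) $F_G$ is an inductive limit of algebraic stacks;

(d) some nonempty open subgroupoid of $F_G$ is an inductive limit of algebraic
stacks.
\end{theorem}

\begin{cor}\label{drinfeld}
Let $X$ be a proper irreducible $S_2$ scheme of dimension $d\geq 2$ over $k$,
let $e=d-2$, and let $G$ be an affine group scheme of finite type over $k$.
Then $F_G$ is an inductive limit of algebraic stacks if and only if $G$ is
\'etale, and in that case $F_G$ is algebraic. In particular, Drinfeld's
conjecture as stated in \cite{B2} fails for every such $X$ and every reductive
group of positive dimension.
\end{cor}
The proof of Theorem \ref{converse} exploits the freedom of the singular set to
move. One might hope to save the conjecture by fixing this set, but that version
is false as well.

\begin{theorem}\label{fixed}
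Let $U$ be the complement of a rational point in $\mathbb{P}^2_k$ and let
$r\geq 4$. The stack which sends $T$ to the groupoid of rank $r$ vector bundles
on $U_T$ is not an inductive limit of algebraic stacks.
\end{theorem}
The Uhlenbeck-type functors of \cite{Dr} and \cite{B3} carry additional data at
the singular set, and we make no claim about their algebraicity.

For sections defined on the whole of a proper flat $X$, algebraicity is due in
great generality to Hall and Rydh \cite{HR}. Halpern-Leistner and Preygel
\cite{HP} allow non-proper sources on which Grothendieck's existence theorem
holds. On a large open subset that theorem fails. Formal vector bundles still
algebraize by \cite{B1}, and this is what is used in \cite{B2}. Our main new
step is to algebraize the \textit{dual} of any formal coherent sheaf, and hence
the formal pullback of any flat sheaf on $Y$.

As in \cite{B2} we verify Artin's conditions \cite{Ar}, but in the form given by
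Hall \cite{H1}. Several other ideas are borrowed. Duality was used to produce
coherent functors in \cite{H2}. The graded argument in Section 5.1 is that of
\cite{EGA}, $0_{\rm III}$.13.7.7, applied to bundles in \cite{B1}. The recovery
of a morphism from the flat algebra of an atlas is due to Lurie \cite{Lu}.
Moving poles, which underlie Theorem \ref{converse}, are a familiar difficulty
for spaces of rational maps from a curve, cf.\ \cite{Ga}.

Sections 2--6 prove Theorem \ref{main} and Section 7 proves the other three
statements. Algebraic stacks are understood as in \cite{LM}. We write $X_A$ and
$F(A)$ when $T=\Spec A$, and $F$ for $F_Y$.

\section{Depth and duality.}

For an open subset $V\subset X_T$ let $b(V)$ be the set of $t\in T$ with
$\dim(X_t\setminus V)>e$. It is closed by \cite{EGA}, IV.13.1.5, it commutes
with base change, and it is empty exactly when $V$ is large.

\begin{lemma}\label{large}
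Let $A=\varinjlim A_\alpha$ be a filtered limit of $S$-algebras. Every large
open $U\subset X_A$ contains a quasi-compact one, and every quasi-compact large
open subset is the preimage of such a subset of some $X_{A_\alpha}$.
\end{lemma}
\textit{Proof.} As $V$ runs over the quasi-compact open subsets of $U$, the
closed sets $b(V)$ form a filtered family. Its intersection is empty because the
fibers are noetherian, so some $b(V)$ is empty. A quasi-compact $V$ is the
preimage of a quasi-compact open $V_\alpha$. If $V$ is large then $b(V_\alpha)$
has empty preimage in $\Spec A$, hence in some $\Spec A_\beta$. $\square$

\begin{lemma}\label{open}
The set $X^{[c]}$ is open, and within the flat locus of $f$ it commutes with
base change. For affine $S$ it is covered by affine open subsets $V$ with closed
embeddings $\iota:V\to\mathbb{A}^N_S$ such that $\iota_*\cO_V$ has a resolution
of length $\leq N-e-c$ by vector bundles.
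\end{lemma}
\textit{Proof.} The flat locus is open. Let $S$ be affine and embed an affine
open subset $V$ of this locus in $\mathbb{A}^N_S$ with $N\geq e+c$. By descent
to a noetherian base, $\iota_*\cO_V$ has a resolution by finite free modules
whose syzygies are finitely presented and $S$-flat. It remains a resolution
after any base change. The local ring of $\mathbb{A}^N_s$ at $x\in V_s$ is
regular of dimension $N-\delta(x)$. By the Auslander--Buchsbaum formula,
$x\in X^{[c]}$ if and only if the $(N-e-c)$-th syzygy is free at $x$ on the
fiber. By flatness this means that the syzygy itself is free at $x$, and all
the assertions follow. $\square$

\bigskip
\noindent
From here to the end of Section 5 the scheme $S$ is affine and noetherian, and
$(D_c)$ holds for a fixed $c\geq 2$. For an $S$-algebra $A$ we call an open
subset of $X_A$ \textit{good} if it is large, quasi-compact and contained in the
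preimage $X^{[c]}_A$ of $X^{[c]}$. Good subsets are flat over $A$, and every
large subset contains a good one.

\begin{lemma}\label{depth}
Let $V\subset U$ be good subsets of $X_A$ and let $M$ be any $A$-module. Then
$\mathcal{H}^i_{U\setminus V}(\cO_U\otimes_A M)=0$ for $i<c$.
\end{lemma}
\textit{Proof.} Let $A$ be noetherian and $M$ finite. For $z\in U\setminus V$
over $t\in\Spec A$, the depth formula for flat morphisms (\cite{EGA}, IV.6.3.1)
gives
$$
\depth(\cO_{U,z}\otimes_A M)\geq\depth\cO_{X_t,z}\geq e+c-\delta(z)\geq c,
$$
which implies the vanishing. Arbitrary $M$ are filtered limits of finite ones.
For general $A$ the pair $V\subset U$ comes from a pair of good subsets
$V_0\subset U_0$ over a subalgebra $A_0$ of finite type. The sheaves in question
are quasi-coherent and commute with direct image under the affine morphism
$U\to U_0$, so it suffices to regard $M$ as an $A_0$-module. $\square$

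\bigskip
\noindent
A functor on $A$-modules is \textit{coherent} if it is the cokernel of a morphism
$\Hom_A(Q_2,-)\to\Hom_A(Q_1,-)$. For a bounded above complex $L$ every
$\Ext^i_A(L,-)$ is coherent, as one sees by taking a free resolution of $L$.

\begin{prop}\label{finite}
Let $A$ be noetherian, $j:U\to X_A$ the embedding of a good subset, and $K$ a
complex on $U$ with coherent cohomology in degrees $\leq 0$. Put
$E^i(M)=\Ext^i_U(K,\cO_U\otimes_A M)$.

(i) The functor $E^i$ is coherent for $i\leq c-2$, and $E^0\simeq\Hom_A(Q,-)$
for a finite $A$-module $Q$.

(ii) For any $M_0$, each element of $E^{c-1}(M_0)$ lies in a coherent subfunctor
of $E^{c-1}$.

(iii) The sheaves $\mathcal{H}^i(Rj_*R\sHom(K,\cO_U))$ are coherent for
$i\leq c-2$.
\end{prop}
\textit{Proof.} Denote $X_A\to\Spec A$ again by $f$, let $f^!$ be the right
adjoint of $Rf_*$, and put $Z=X_A\setminus U$, $\omega=(f^!A)|_U$. We use the
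local description of $f^!$ from Grothendieck duality (\cite{RD}, or ``Duality
for Schemes'' in \cite{St}): if $\iota$ is a closed embedding of an affine open
$V\subset X_A$ into $\mathbb{A}=\mathbb{A}^N_A$, then
\begin{equation}\label{shriek}
\iota_*\big((f^!M)|_V\big)\simeq
R\sHom(\iota_*\cO_V,\cO_{\mathbb{A}}\otimes_A M)[N].
\end{equation}

\noindent
\textit{Step 1.} The set $Z\cap V$ has codimension $\geq N-e$ in every fiber of
$\mathbb{A}$. As in Lemma \ref{depth}, the local cohomology of
$\cO_{\mathbb{A}}\otimes_A M$ along it vanishes in degrees $<N-e$. By
\eqref{shriek}, $\mathcal{H}^i_Z(f^!M)=0$ for $i<-e$.

Next take $V\subset U$ with a resolution $L^\bullet\to\iota_*\cO_V$ as in Lemma
\ref{open}. Then $\iota_*(\omega|_V)=(L^\bullet)^\vee[N]$, so $\omega$ has
coherent cohomology in degrees $\leq -e-c$. The canonical morphism
$f^!A\otimes^L_A M\to f^!M$ induces
$$
\cO_U\otimes_A M\to R\sHom(\omega,(f^!M)|_U).
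$$
This is an isomorphism, since duality for $\iota$ turns it into the evaluation
map $L^\bullet\otimes_A M\to
\sHom((L^\bullet)^\vee,\cO_{\mathbb{A}}\otimes_A M)$. Thus
$E^i(M)=\Ext^i_U(K\otimes^L\omega,(f^!M)|_U)$.

\medskip
\noindent
\textit{Step 2.} Since $U$ is noetherian, $K\otimes^L\omega$ is represented by a
complex $\mathcal{K}^\bullet$ of coherent sheaves in degrees $\leq -e-c$. It
extends to a complex $\mathcal{N}^\bullet$ of coherent sheaves on $X_A$ in the
same degrees: going down in degree, choose a coherent subsheaf
$\mathcal{N}^{i-1}\subset d^{-1}(\mathcal{N}^i)\subset j_*\mathcal{K}^{i-1}$
which restricts to $\mathcal{K}^{i-1}$. For any such extension, Step 1 shows
that the local cohomology of $R\sHom(\mathcal{N}^\bullet,f^!M)$ along $Z$
vanishes in degrees $<c$. Put $L=R\Gamma(X_A,\mathcal{N}^\bullet)$, a bounded
above complex with finite cohomology modules. Then the restriction map
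\begin{equation}\label{restr}
\Ext^i_A(L,M)=\Ext^i_{X_A}(\mathcal{N}^\bullet,f^!M)\to E^i(M)
\end{equation}
is bijective for $i\leq c-2$ and injective for $i=c-1$. We have $E^i=0$ for
$i<0$. Taking $M$ injective we find $H^i(L)=0$ for $i>0$, so (i) holds with
$Q=H^0(L)$. In the same way the sheaves in (iii) are the coherent sheaves
$\mathcal{E}xt^i(\mathcal{N}^\bullet,f^!A)$.

\medskip
\noindent
\textit{Step 3.} Let $\mathcal{I}$ be the ideal of $Z$. Deligne's formula
(Appendix to \cite{RD}) states that
$\Hom_U(j^*\mathcal{N},j^*\mathcal{J})=
\varinjlim_n\Hom(\mathcal{I}^n\mathcal{N},\mathcal{J})$ for $\mathcal{N}$
coherent and $\mathcal{J}$ quasi-coherent. Apply it to the terms of
$\mathcal{N}^\bullet$ and of a bounded below quasi-coherent injective resolution
of $f^!M_0$. Only finitely many pairs of terms contribute in each degree, so
$$
E^{c-1}(M_0)=\varinjlim_n
\Ext^{c-1}_{X_A}(\mathcal{I}^n\mathcal{N}^\bullet,f^!M_0).
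$$
Now (ii) follows from the injectivity of \eqref{restr} for the extensions
$\mathcal{I}^n\mathcal{N}^\bullet$. $\square$

\section{Limits, descent and the diagonal.}

In Sections 3--6 the stack $Y$ is as in Theorem \ref{main}.

\begin{prop}\label{stack}
The groupoid $F$ commutes with filtered limits of algebras, is a stack for the
fppf topology, and has affine diagonal.
\end{prop}
\textit{Proof.} The first assertion needs no depth condition. It follows from
Lemma \ref{large}, because $Y\to X$ is locally of finite presentation and so
$\Hom_X(\varprojlim U_\alpha,Y)=\varinjlim\Hom_X(U_\alpha,Y)$ for quasi-compact
separated schemes $U_\alpha$ with affine transition maps.

Let $j:V\to U$ be an inclusion of large subsets of $X^{[c]}_T$. Then
$\cO_U=j_*\cO_V$: we may take $T$ affine and apply Lemma \ref{depth} to
$V'\subset X^{[c]}_T$, where $V'\subset V$ is good. For $g_1,g_2:U\to Y$ the
scheme of isomorphisms is affine over $U$, say equal to $\Spec_U\mathcal{C}$.
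Hence every isomorphism over $V$ extends uniquely to $U$. So the morphisms
$g_1\to g_2$ in $F(T)$ are just the isomorphisms over $U$, and they form a sheaf
in $T$.

Let $T'\to T$ be an fppf covering, and let $g':U'\to Y$, with
$U'\subset X^{[c]}_{T'}$, be an object of $F(T')$ with a descent datum. By the
above, the datum is defined on all of $U'\times_{X_T}U'$ and satisfies the
cocycle condition on the whole triple product. Thus $g'$ descends to the image
of $U'$ in $X_T$, which is a large open subset.

For the diagonal we may assume that $g_1,g_2$ are defined on a good
$U\subset X_A$ with $A$ noetherian. Write a quasi-coherent sheaf $\mathcal{M}$
on $U$ as a union of coherent subsheaves. Proposition \ref{finite}(i) then gives
an $A$-module $Q(\mathcal{M})$ such that the functor
$B\mapsto\Hom_U(\mathcal{M},\cO_U\otimes_A B)$ on $A$-algebras is represented by
$\Spec\Sym Q(\mathcal{M})$. The $B$-points of $\Isom_F(g_1,g_2)$ are the module
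maps $\mathcal{C}\to\cO_U\otimes_A B$ which respect the unit and the product. So
$\Isom_F(g_1,g_2)$ is the equalizer of two morphisms
$$
\Spec\Sym Q(\mathcal{C})\rightrightarrows
\Spec\Sym Q\big(\cO_U\oplus(\mathcal{C}\otimes\mathcal{C})\big),
$$
and it is affine. $\square$

\section{Deformations, pushouts, obstructions.}

In this section and the next one $c=3$. We use Theorem 1.5 of \cite{O}, which
holds for any algebraic stack $Y$ over any scheme $X$. Let $U\subset U'$ be a
square zero thickening of $X$-schemes with ideal $J$, let $g:U\to Y$ be an
$X$-morphism, and put
$$
K_g=Lg^*L_{Y/X}[1],
$$
a complex in degrees $\leq 0$. The obstruction to extending $g$ to $U'$ is a
class in $\Ext^2(K_g,J)$, compatible with pushouts in $J$. If it vanishes, the
isomorphism classes of extensions form a torsor under $\Ext^1(K_g,J)$, and each
extension has automorphism group $\Ext^0(K_g,J)$.

\begin{lemma}\label{extend}
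In this situation let $V'\subset U'$ be open and put $V=V'\cap U$. If
$\mathcal{H}^i_{U\setminus V}(J)=0$ for $i\leq 2$, then restriction is an
equivalence from the groupoid of extensions of $g$ to $U'$ onto the groupoid of
extensions of $g|_V$ to $V'$.
\end{lemma}
\textit{Proof.} The groups $\Ext^i(K_g,J)$ with supports in $U\setminus V$
vanish for $i\leq 2$. So restriction to $V$ is bijective on $\Ext^0$ and
$\Ext^1$, and injective on $\Ext^2$. $\square$

\begin{cor}\label{domain}
Let $A'\to A$ be a surjection with nilpotent kernel, $U\subset X_A$ a good
subset, and $U'\subset X_{A'}$ the open subscheme with the same points. The
fiber of $F(A')\to F(A)$ over $g:U\to Y$ is equivalent to the groupoid of
extensions of $g$ to $U'$.
\end{cor}
\textit{Proof.} By induction we may assume that the kernel $M$ has square zero.
By flatness the ideal of $U$ in $U'$ is $\cO_U\otimes_A M$. The fiber is the
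limit, over good $V\subset U$, of the groupoids of extensions of $g|_V$. Lemmas
\ref{depth} and \ref{extend} show that this system is constant. $\square$

\bigskip
\noindent
A groupoid $F$ is \textit{homogeneous} if the functor
$$
F(B\times_A A')\to F(B)\times_{F(A)}F(A')
$$
is an equivalence for every homomorphism $B\to A$ and every surjection
$A'\to A$ with nilpotent kernel. More generally, an algebraic stack takes any
pushout of schemes along a thickening and an affine morphism to a fiber product
(\cite{St}, Tag 07WN). In particular algebraic stacks are homogeneous.

\begin{prop}\label{homog}
The groupoid $F$ is homogeneous.
\end{prop}
\textit{Proof.} Put $B'=B\times_A A'$. It suffices to compare the fibers of the
two sides over an object $g:U\to Y$ of $F(B)$, with $U$ good. Let
$U'\subset X_{B'}$ have the same points as $U$. By Corollary \ref{domain} the
two fibers consist of the extensions of $g$ to $U'$ and of the extensions of
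$g_A$ to $U'_{A'}$. Since $U'$ is flat over $B'$, it is the pushout of
$U\leftarrow U_A\to U'_{A'}$. It remains to apply to $Y$ the result just quoted.
$\square$

\bigskip
\noindent
For $\xi\in F(A)$ let $Def_\xi(M)$ be the group of isomorphism classes of
liftings of $\xi$ to $A\oplus M$, and $Aut_\xi(M)$ the automorphism group of the
trivial lifting. Let $Exal_S(A,M)$ be the group of square zero extensions of the
$S$-algebra $A$ by $M$. A \textit{coherent obstruction theory} at $\xi$ is a
natural transformation from $Exal_S(A,-)$ to a coherent functor, which vanishes
exactly on the extensions to which $\xi$ lifts.

\begin{prop}\label{obstr}
Let $A$ be of finite type over $S$ and $\xi\in F(A)$. Then $Aut_\xi$ and
$Def_\xi$ are coherent, and there is a coherent obstruction theory at $\xi$.
\end{prop}
\textit{Proof.} Represent $\xi$ by $g:U\to Y$ with $U$ good, and form the
functors $E^i$ of Proposition \ref{finite} for $K=K_g$. By Corollary
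\ref{domain} we have $Aut_\xi=E^0$ and $Def_\xi=E^1$, and these are coherent.
By the same corollary the obstruction class is a natural transformation
$o:Exal_S(A,-)\to E^2$ with the required kernel.

Write $A=C/I$ with $C$ a polynomial algebra over $\cO(S)$. By Proposition
\ref{finite}(ii) the class $o(C/I^2)\in E^2(I/I^2)$ lies in a coherent subfunctor
$O\subset E^2$. Every square zero extension of $A$ by $M$ is the pushout of
$C/I^2$ along a map $I/I^2\to M$. Hence $o$ takes values in $O$. $\square$

\section{Effectiveness.}

\begin{prop}\label{effective}
For a complete noetherian local $S$-algebra $(R,\m)$ the functor
$F(R)\to\varprojlim F(R/\m^n)$ is an equivalence.
\end{prop}
The functor is fully faithful because $F$ has affine diagonal. The rest of this
section proves essential surjectivity.

We write $X$, $Y$ for $X_R$, $Y_R$ and put $\kappa=R/\m$. By Corollary
\ref{domain}, an object of the limit is given by compatible sections
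$g_n:U_n\to Y$, $n\geq 1$, where $U_1\subset X_\kappa$ is good and
$U_n\subset X_{R/\m^n}$ has the same points. Let
$j:\widehat U\to\widehat X$ be the resulting open embedding of formal schemes.
Replacing $Y$ by a quasi-compact open substack containing the image of $g_1$, we
may assume that $Y$ is of finite type over $R$. Its diagonal over $R$ is affine,
since $X$ is separated.

\subsection{Duals of formal sheaves.}

\begin{lemma}\label{dual}
Let $\mathcal{G}$ be any coherent sheaf on $\widehat U$ and
$\mathcal{G}^\vee=\sHom(\mathcal{G},\cO_{\widehat U})$. Then
$j_*\mathcal{G}^\vee$ is coherent on $\widehat X$.
\end{lemma}
\textit{Proof.} For an $R$-module $M$ of finite length put
$$
T^i(M)=\mathcal{H}^i\big(Rj_*R\sHom(\mathcal{G},\cO_{\widehat U}\otimes_R M)\big).
$$
Since $\widehat U$ is flat over $R$, the $T^i$ form an $R$-linear cohomological
functor with $T^0$ left exact. Proposition \ref{finite}(iii), applied to
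$A=\kappa$ and $K=\mathcal{G}\otimes^L\cO_{U_1}$, shows that $T^0(\kappa)$ and
$T^1(\kappa)$ are coherent on $X_\kappa$. We have
$T^i(\m^n/\m^{n+1})=T^i(\kappa)\otimes_\kappa\gr^nR$. The sheaves
$H_n=T^0(R/\m^n)$ are quasi-coherent, hence coherent by induction on $n$, and
$j_*\mathcal{G}^\vee=\varprojlim H_n$.

In Steps 1 and 2 the same letters denote the modules of sections over one member
$\Spec C$ of a finite affine covering of $X$. For $i=0,1$ the graded module
$T^i(\kappa)\otimes_\kappa\gr R$ is then finite over the noetherian ring
$(C/\m C)\otimes_\kappa\gr R$.

\medskip
\noindent
\textit{Step 1.} The image of $H_{n+1}\to H_n$ is the kernel of the connecting
map $\partial_n:H_n\to T^1(\kappa)\otimes\gr^nR$. An element $a\in\m^r$, with
class $\bar a\in\gr^rR$, defines a map $R/\m^n\to R/\m^{n+r}$ and hence
$a_*:H_n\to H_{n+r}$. By naturality $\partial_{n+r}a_*=\bar a\,\partial_n$. So
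$\bigoplus_n{\rm Im}\,\partial_n$ is a graded submodule, and it is generated in
degrees $\leq p$ for some $p\geq 1$.

For $n>p$ and $s\in H_n$ we can therefore write
$\partial_ns=\sum\bar a_i\,\partial_ps_i$ with $a_i\in\m^{n-p}$ and $s_i\in H_p$.
The element $s-\sum a_{i*}s_i$ lifts to $H_{n+1}$ and has the same image in
$H_{n-p}$ as $s$. It follows that for each $n$ the image $H'_n$ of $H_l\to H_n$
does not depend on $l\geq n+p$.

\medskip
\noindent
\textit{Step 2.} Let $H=\varprojlim H_n$, and let $H^{(n)}$ be the kernel of
$H\to H_n$, with $H^{(0)}=H$. By Step 1, $H/H^{(n)}=H'_n$. Multiplication by
$a\in\m^r$ on $R/\m^{n+r}$ factors through $R/\m^n$, so
$\m^rH^{(n)}\subset H^{(n+r)}$. Thus $\bigoplus H^{(n)}/H^{(n+1)}$ is a graded
submodule of $T^0(\kappa)\otimes\gr R$, and it is generated in degrees $\leq q$
for some $q$. Consequently, for all $r$ and $l$,
$$
\m^rH\subset H^{(r)},\qquad H^{(r+q)}\subset\m^rH+H^{(l)}.
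$$

\noindent
\textit{Step 3.} Choose $p$ and $q$ which work for all members of the covering,
and return to sheaves. By Step 2 the coherent sheaf
$\mathcal{E}_r=H'_l/\m^rH'_l$ does not depend on $l\geq r+q$. Clearly
$\mathcal{E}_{r+1}/\m^r\mathcal{E}_{r+1}=\mathcal{E}_r$, so
$\varprojlim\mathcal{E}_r$ is coherent on $\widehat X$ (\cite{EGA}, I.10.11.3).
The surjections $H'_{r+q}\to\mathcal{E}_r\to H'_r$ identify this limit with
$\varprojlim H'_n=\varprojlim H_n$. $\square$

\subsection{Flat sheaves on the target.}

For a coherent sheaf $\mathcal{M}$ on $Y$ let
$\widehat g^*\mathcal{M}=\varprojlim g_n^*\mathcal{M}$, a coherent sheaf on
$\widehat U$. For a closed point $x\in U_1$ let $\Lambda_x$ be the common
completion of the local rings $\cO_{X,x}$ and $\cO_{\widehat U,x}$. It is
faithfully flat over both. The $g_n$ define compatible points of $Y$ over the
artinian quotients of $\Lambda_x$. Formal objects of an algebraic stack are
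effective (\cite{St}, Tag 07X8), so these points come from a morphism
$h_x:\Spec\Lambda_x\to Y$. Comparing artinian quotients we get
\begin{equation}\label{stalk}
(\widehat g^*\mathcal{M})_x\otimes\Lambda_x\simeq h_x^*\mathcal{M},
\end{equation}
naturally in $\mathcal{M}$ and compatibly with tensor products. Recall that a
quasi-coherent sheaf on $Y$ is the filtered union of its coherent subsheaves
(\cite{LM}, 15.4).

\begin{lemma}\label{flat}
Let $\mathcal{M}$ be a flat quasi-coherent sheaf on $Y$, with coherent
subsheaves $\mathcal{M}_\lambda$, and put
$\mathcal{G}_\lambda=\widehat g^*\mathcal{M}_\lambda$. Then the maps
$\mathcal{G}_\lambda\to\mathcal{G}_\lambda^{\vee\vee}$ define an isomorphism of
ind-objects.
\end{lemma}
\textit{Proof.} We must show that the kernels and the cokernels of these maps
form zero ind-objects. Fix $\lambda$ and a closed point $x\in U_1$. By
\eqref{stalk} the module $\varinjlim_\mu\mathcal{G}_{\mu,x}$ is flat over
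$\cO_{\widehat U,x}$. By Lazard's theorem the map from the finitely presented
module $\mathcal{G}_{\lambda,x}$ to this limit factors through a finite free
module. The same is then true of $\mathcal{G}_{\lambda,x}\to\mathcal{G}_{\mu,x}$
for some $\mu\geq\lambda$. Finite free modules are reflexive, so the transition
maps from $\lambda$ to $\mu$ on the kernels and cokernels vanish at $x$. Being
maps of coherent sheaves, they vanish near $x$. Finitely many such neighborhoods
cover $U_1$, so one $\mu$ works everywhere. $\square$

\bigskip
\noindent
The rule $\mathcal{M}\mapsto(j_*\widehat g^*\mathcal{M}_\lambda)_\lambda$ is an
$R$-linear functor from quasi-coherent sheaves on $Y$ to ind-objects in the
category of $\cO_{\widehat X}$-modules. It is lax symmetric monoidal, since
$\widehat g^*$ and $j_*$ are. By Grothendieck's existence theorem (\cite{EGA},
III.5.1.6), the ind-objects isomorphic to systems of coherent sheaves form a
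full monoidal subcategory equivalent to the category of quasi-coherent sheaves
on $X$. Lemmas \ref{dual} and \ref{flat} show that flat sheaves land in this
subcategory. We obtain an $R$-linear lax symmetric monoidal functor
$$
\Psi:\{\mbox{flat quasi-coherent sheaves on }Y\}\to
\{\mbox{quasi-coherent sheaves on }X\}.
$$
Since $j^*j_*$ is the identity, there are isomorphisms of lax monoidal functors
\begin{equation}\label{psi}
\Psi(\mathcal{M})|_{U_n}\simeq g_n^*\mathcal{M},\qquad
\Psi(\mathcal{M})_x\otimes\Lambda_x\simeq h_x^*\mathcal{M},
\end{equation}
the first compatible with the change of $n$, and the second valid for all closed
points $x\in U_1$.

\subsection{Algebraization of sections.}

Choose a smooth surjection $\pi:P\to Y$ from an affine scheme. As $Y$ has affine
diagonal, $P=\Spec_Y\mathcal{A}$ for a faithfully flat algebra $\mathcal{A}$.
The terms of the \v{C}ech nerve $P_\bullet$ of $\pi$ are the affine schemes
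$P_i=\Spec\Gamma(Y,\mathcal{A}^{\otimes(i+1)})$. A lax symmetric monoidal
functor preserves commutative algebras, so
$$
P'_i=\Spec_X\Psi(\mathcal{A}^{\otimes(i+1)})
$$
is a simplicial $X$-scheme. A section $\cO_Y\to\mathcal{M}$ gives a section
$\cO_X\to\Psi(\cO_Y)\to\Psi(\mathcal{M})$, and when $\mathcal{M}$ is an algebra
this rule is a homomorphism of $R$-algebras. We get a simplicial $R$-morphism
$P'_\bullet\to P_\bullet$.

Let $W\subset X$ be the set of generizations of closed points of $U_1$. By the
second isomorphism in \eqref{psi}, at every point of $W$ the algebra
$\Psi(\mathcal{A})$ is faithfully flat and the maps
$\Psi(\mathcal{A})^{\otimes(i+1)}\to\Psi(\mathcal{A}^{\otimes(i+1)})$ are
bijective. So for every $X$-scheme $T$ with image in $W$, the simplicial scheme
$P'_\bullet\times_XT$ is the \v{C}ech nerve of an affine faithfully flat covering
of $T$. Its morphism to $P_\bullet$ provides an object of $Y$ over this covering,
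together with a descent datum. An algebraic stack with quasi-affine diagonal
satisfies fpqc descent (\cite{LM}, 10.7). Hence we obtain $R$-morphisms
$g_T:T\to Y$, compatible with pullback in $T$. By the first isomorphism in
\eqref{psi}, for $T=U_n$ the morphism $P'_\bullet\times_XT\to P_\bullet$ is the
projection from $P_\bullet\times_{Y,g_n}U_n$. Therefore $g_{U_n}\simeq g_n$,
compatibly in $n$.

Choose finitely many affine open subsets $\Spec C_i\subset X$ whose closed fibers
have union $U_1$, and put $W_i=\Spec\,(1+\m C_i)^{-1}C_i$. The scheme $W_i$ maps
into $W$, and it is the limit of the principal open neighborhoods $V_i$ of the
closed fiber in $\Spec C_i$. The morphisms $g_{W_i}$ are identified over
$W_i\times_XW_l$, and the identifications satisfy the cocycle condition. Since
$Y$ is of finite presentation over $R$, these finitely many data and relations
are already defined over suitable $V_i$ and their intersections. They glue to an
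$R$-morphism $g:V\to Y$ on $V=\bigcup V_i$. As $U_n\cap V_i\to V_i$ factors
through $W_i$, we have compatible isomorphisms $g|_{U_n}\simeq g_n$.

The composition $V\to Y\to X$ agrees with the inclusion on a closed subscheme of
$V$ containing every $U_n$. By Krull's intersection theorem this subscheme
contains an open neighborhood of $U_1$. After shrinking $V$, the morphism $g$ is
therefore a section. Finally $V$ is large, because the closed set $b(V)$ misses
the closed point of $\Spec R$. Thus $g\in F(R)$, and Proposition \ref{effective}
is proved. $\square$

\section{Representability.}

\textit{Proof of Theorem \ref{main}.} By Theorem A of \cite{H1}, a groupoid $F$
over an excellent scheme $S$ is an algebraic stack, locally of finite
presentation, provided that:
\begin{enumerate}
\item it is a stack for the \'etale topology;
\item it commutes with filtered limits of algebras;
\item it is homogeneous;
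\item $F(R)\to\varprojlim F(R/\m^n)$ is an equivalence for every complete
noetherian local $R$ whose residue field is of finite type over $S$;
\item $Aut_\xi$ and $Def_\xi$ are coherent for all $\xi\in F(A)$ with $A$ of
finite type over $S$;
\item every such $\xi$ has a coherent obstruction theory.
\end{enumerate}
For $S$ affine of finite type over $\mathbb{Z}$ these conditions are
Propositions \ref{stack}, \ref{homog}, \ref{obstr} and \ref{effective}, and the
diagonal is affine by Proposition \ref{stack}. We reduce the general case to
this one.

Let $S$ be affine and write $S=\varprojlim S_\alpha$ with $S_\alpha$ affine of
finite type over $\mathbb{Z}$. Choose a quasi-compact large open
$V\subset X^{[3]}$. For some $\alpha$ the pair $V\subset X$ comes from a large
open subset $V_\alpha$ of a proper $S_\alpha$-scheme $X_\alpha$, with $V_\alpha$
flat over $S_\alpha$ (Lemma \ref{large} and \cite{EGA}, IV.8.10.5, IV.11.2.6).
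By Lemma \ref{open} the open set $V_\alpha\cap X_\alpha^{[3]}$ has preimage $V$,
so it becomes large after increasing $\alpha$. Thus $X_\alpha$ satisfies
$(D_3)$.

It follows that the equality $\cO_U=j_*\cO_V$ used in Section 3 holds over any
base, for large subsets of $X^{[3]}_T$: it can be checked locally, on preimages
of quasi-compact large subsets as above. Hence $F_Y$ is always an fppf stack,
and the remaining assertions are local on $S$. So we keep $S$ affine.

For an open substack $Y'\subset Y$, the morphism $F_{Y'}\to F_Y$ is an open
embedding. Indeed, its base change along an object $g$ of $F_Y(T)$ is
$T\setminus b(g^{-1}Y')$. By Lemma \ref{large}, $F_Y$ is the filtered union of
the $F_{Y'}$ with $Y'$ quasi-compact. We may therefore assume that $Y\to X$ is
of finite presentation. Then $Y$ comes from a stack $Y_\alpha$ of finite
presentation and with affine diagonal over some $X_\alpha$ (\cite{Ry}, Appendix
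B), and $F_Y=F_{Y_\alpha}\times_{S_\alpha}S$. $\square$

\bigskip
\noindent
\textbf{Remark.} For sections over the whole of $X$ it is enough that $Y$ have
affine stabilizers, by \cite{HR}. Here even a quasi-affine diagonal is not
enough. Take $S=\Spec k[t]$, $X=\mathbb{P}^3_S$, $e=0$, and let $C$ be the family
of conics $x_3=0$, $x_0x_1=tx_2^2$. Let $Y$ be the scheme obtained by gluing two
copies of $X$ along $X\setminus C$. A section of $Y$ over $U\subset X_T$ is the
same as a locally constant function $C_T\cap U\to\{1,2\}$. Over $k[t]/t^n$,
remove the node of the special conic and give the two lines different values.
This formal object does not come from $F_Y(k[[t]])$, because $C_{k[[t]]}$ is
irreducible and a large subset contains the generic points of both lines. So
$F_Y$ is not algebraic.

\section{Inductive limits of algebraic stacks.}

\subsection{Moving singularities.}

\textit{Proof of Theorem \ref{converse}.} Theorem \ref{main} gives
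(a)$\Rightarrow$(b), and (b)$\Rightarrow$(c)$\Rightarrow$(d) is clear. Suppose
that (d) holds for $F'\subset F_G$ and that (a) fails. Both assumptions survive
an extension of $k$, so we may assume that $F'(k)$ contains a bundle $P$, defined
on a large $U\subset X$. Let $E$ be the vector bundle associated with $P$ and the
adjoint action on the Lie algebra of $G$. It has positive rank since $G$ is not
\'etale. We denote its pullbacks by the same letter.

\medskip
\noindent
\textit{Step 1.} Filtered limits of groupoids commute with fiber products, so
$F'$ is homogeneous. Put $k'=k(t)$ and take $B=k$, $A=k'$,
$A'=k'[\epsilon]/\epsilon^2$. The ring $B\times_AA'=k\oplus\epsilon k'$ is a
nilpotent extension of $k$, so the large subsets over it come from large subsets
of $X$. Also $F'$, being open, contains all deformations of $P_{k'}$. We conclude:

\medskip
\noindent
$(*)$ \textit{Every first order deformation of $P_{k'}$ in $F_G$, and every
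automorphism of the trivial deformation, agrees on a large subset of $X_{k'}$
with one defined on $V_{k'}$, for some large $V\subset U$.}

\medskip
\noindent
\textit{Step 2.} The closed set $X\setminus X^{[3]}$ has dimension $>e$, so it
contains a point $x$ with $\delta(x)=e+1$. Then $x\in U$, and
$p=\depth\cO_{X,x}$ is $0$ or $1$. Let $C$ be the closure of $x$ in $X$. Choose
an affine neighborhood $\Omega\subset U$ of $x$ and a function $h$ on $\Omega$
whose value in the residue field of $x$ is transcendental over $k$. This is
possible since $\delta(x)\geq 1$. The module $H^p_x(E_x)$ is nonzero and is the
localization of $H^p_C(\Omega,E)$ at $x$. Choose $\sigma\in H^p_C(\Omega,E)$ with
nonzero image in it.

Put $u=t-h$, and let $\Omega'\subset\Omega_{k'}$ be the locus where $u$ is
invertible. The set $Z=C_{k'}\setminus\Omega'$ is a proper closed subset of the
irreducible scheme $C_{k'}$, so $U'=U_{k'}\setminus Z$ is large. We have
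$C_{k'}\cap U'\subset\Omega'\subset U'$. By excision $\sigma/u$ is a class on
$U'$ with supports in $C_{k'}$. Forgetting the supports we get
$$
\theta\in H^p(U',E).
$$

\noindent
\textit{Step 3.} Let $\Lambda$ be the localization of
$\cO_{X,x}[t]=\cO_{X,x}[u]$ at the maximal ideal $(\m_x,u)$. By the choice of $h$
it contains $k'$, so it is the local ring of a point $z\in X_{k'}$ lying over
$x$, and $\delta(z)=e$. Put $\Sigma=\Spec\Lambda$ and $\Sigma^*=\Sigma\setminus z$.
Every large subset of $X_{k'}$ contains $\Sigma^*$, and every subset $V_{k'}$ as
in $(*)$ contains all of $\Sigma$.

We claim that $\theta|_{\Sigma^*}$ does not come from $H^p(\Sigma,E)$. Let
$N=H^p_x(E_x)\otimes\Lambda$, which is the $p$-th cohomology of $E$ on $\Sigma$
with supports in the preimage of $C$. By excision the corresponding group on
$\Sigma^*$ is $N[1/u]$. There is a commutative diagram with exact rows
$$
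\begin{CD}
N @>>> N[1/u] @>>> H^{p+1}_z(\Sigma,E)\\
@VVV @VVV @|\\
H^p(\Sigma,E) @>>> H^p(\Sigma^*,E) @>>> H^{p+1}_z(\Sigma,E).
\end{CD}
$$
Since $N$ is a localization of $H^p_x(E_x)[u]$, multiplication by $u$ is
injective on $N$ and $N/uN=H^p_x(E_x)$. The image of $\sigma$ in this quotient is
nonzero. So $\sigma/u\notin N$, its image in $H^{p+1}_z(\Sigma,E)$ is nonzero,
and the claim follows.

\medskip
\noindent
\textit{Step 4.} If $p=0$, then $\theta$ is an automorphism of the trivial
deformation. By $(*)$ its restriction to $\Sigma^*$ extends to $\Sigma$, contrary
to Step 3.

If $p=1$, reglue the trivial deformation over $U'$ by a cocycle representing
$\theta$. By $(*)$ the restriction of this deformation to $\Sigma^*$ extends to
$\Sigma$. Choose a closed embedding $G\subset GL(r)$, and let $E'$ be the
endomorphism bundle of the vector bundle associated with $P$. A first order
deformation of a vector bundle on the local scheme $\Sigma$ is trivial, so
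$\theta$ has zero image in $H^1(\Sigma^*,E')$. But $E'/E$ is a vector bundle,
hence $E$ is a direct summand of $E'$ over $\Sigma$. Thus $\theta|_{\Sigma^*}=0$,
again contrary to Step 3. $\square$

\bigskip
\noindent
\textit{Proof of Corollary \ref{drinfeld}.} The generic point of $X$ has depth
$0$ and $\delta=e+2$, so $(D_3)$ fails. Theorem \ref{converse} settles the case
when $G$ is not \'etale.

Let $G$ be \'etale. We check the six conditions of Section 6. Since $(D_2)$
holds, Proposition \ref{stack} gives conditions 1 and 2, the affineness of the
diagonal, and hence the full faithfulness in 4. By topological invariance of the
\'etale site, $F_G$ takes universal homeomorphisms to equivalences. This gives 3,
and also 5 and 6 with zero functors. In 4, let $k_s$ be the separable closure of
$k$ in the finite extension $R/\m$. Then
$\varprojlim F_G(R/\m^n)\simeq F_G(R/\m)\simeq F_G(k_s)$. By Hensel's lemma
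$k_s$ lifts to $R$, which gives essential surjectivity. $\square$

\subsection{A fixed singular point.}

\textit{Proof of Theorem \ref{fixed}.} Let $U=\mathbb{P}^2\setminus[0:0:1]$,
denote the stack in question by $\mathcal{B}$, and suppose that
$\mathcal{B}=\varinjlim\mathcal{B}_\alpha$ with $\mathcal{B}_\alpha$ algebraic.
Take $X=\mathbb{P}^2$, $e=0$ and $F=F_{GL(r)}$. There is an obvious morphism
$\mathcal{B}\to F$. Since $(D_2)$ holds, $F$ has affine diagonal.

Let $T=\Spec k[a_1,\ldots,a_{r-1},t]$, and define a sheaf $\mathcal{E}$ on
$\mathbb{P}^2_T$ as the cokernel of
$$
(x_0-tx_2,\;x_1,\;a_1,\ldots,a_{r-1}):\quad
\cO(-1)\to\cO^{\oplus2}\oplus\cO(-1)^{\oplus(r-1)}.
$$
It fails to be locally free of rank $r$ exactly where all $a_i$ vanish and
$[x_0:x_1:x_2]=[t:0:1]$. (A similar moving point appears in Example 1 of
\cite{B1}.) In particular $\mathcal{E}\in F(T)$.

Let $T^*\subset T$ be the open set where some $a_i$ is nonzero, let $H_n\subset T$
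be given by $t^n=0$, and put $H_n^*=H_n\cap T^*$. The sheaf $\mathcal{E}$ defines
morphisms $T^*\to\mathcal{B}$ and $H_1\to\mathcal{B}$ which agree on $H_1^*$.
These three schemes are quasi-compact and separated. So for some $\alpha$ the
morphisms lift to $\varphi:T^*\to\mathcal{B}_\alpha$ and
$\psi_1:H_1\to\mathcal{B}_\alpha$, together with their identification on
$H_1^*$.

The ideal of $H_n$ in $H_{n+1}$ is isomorphic to $\cO_{H_1}$, which has depth
$r-1\geq3$ at the origin. Lemma \ref{extend}, applied to $\mathcal{B}_\alpha$
over $k$, gives by induction compatible morphisms
$\psi_n:H_n\to\mathcal{B}_\alpha$, compatibly identified with $\varphi$ on
$H_n^*$. Let $R=k[[a_1,\ldots,a_{r-1},t]]$, with maximal ideal $\m$. Formal
objects of $\mathcal{B}_\alpha$ are effective, so the restrictions of the
$\psi_n$ to $R/\m^n$ come from an object of $\mathcal{B}_\alpha(R)$. Its image in
$\mathcal{B}(R)$ is a vector bundle $\mathcal{E}'$ on $U_R$.

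The scheme $\Isom_F(\psi_n,\mathcal{E}|_{H_n})$ is affine over $H_n$ and has a
section over $H_n^*$. Since $\Gamma(H_n^*,\cO)=\Gamma(H_n,\cO)$, these sections
extend uniquely, and hence compatibly, to the $H_n$. Thus the affine scheme
$\Isom_F(\mathcal{E}',\mathcal{E}_R)$ has compatible points over all $R/\m^n$,
and so it has an $R$-point. This means that $\mathcal{E}'$ and $\mathcal{E}_R$
are isomorphic outside a closed subset of codimension $\geq2$ in the regular
scheme $U_R$.

The sheaf $\mathcal{E}_R$ has projective dimension $\leq1$ and is locally free
outside codimension $r+1\geq3$, so it is reflexive. Therefore
$\mathcal{E}'\simeq\mathcal{E}_R$ on all of $U_R$. But $\mathcal{E}_R$ is not
locally free at the point $[t:0:1]$ over the generic point of
$\Spec R/(a_1,\ldots,a_{r-1})$, and this point belongs to $U_R$. This
contradiction proves the theorem. $\square$

\end{document}
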